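# Stable constant mean curvature hypersurfaces in hyperbolic space with prescribed boundary at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge4$ and every $H$ near $1$, we construct a properly embedded, strictly stable, non-umbilic hypersurface of constant mean curvature $H$ in $\mathbb H^{n+1}$ that is diffeomorphic to $\mathbb R^n$. We also obtain any finite number of ends. For $H>1$ the restriction $n\ge4$ is optimal. The examples come from a solution of the asymptotic Plateau problem at and above the horospherical value $H=1$. For $n\ge3$, every Ahlfors regular set of dimension $(n-2)/2$ bounds a strongly stable hypersurface for all $H\ge1$ close to $1$. Every nonempty compact set of smaller upper box dimension bounds one with $H=1$. The exponent $(n-2)/2$ is optimal among nearly umbilic hypersurfaces.

## 1. Introduction

Let $M^n\subset\mathbb H^{n+1}$ have unit normal $\nu$, shape operator $A=\bar\nabla\nu$ and constant mean curvature $H=\frac1n\operatorname{tr}A$. Horospheres have $A=I$. We call $M$ *strongly stable* if
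$$Q(\varphi)=\int_M|\nabla\varphi|^2-(|A|^2-n)\varphi^2\ \ge 0\qquad\text{for all }\varphi\in C_c^\infty(M),$$
and *strictly stable* if $Q(\varphi)\ge c\int_M\varphi^2$ for some $c>0$.

### Previous results

For $n=2$, da Silveira [dS] proved that a complete noncompact strongly stable surface with $H\ge1$ is a horosphere. Chodosh and Hong asked whether this persists in higher dimensions (see [W1, GMM]). Three families of counterexamples are known.

* Wang [W1] proved that, for every $n\ge3$, certain two-ended rotational hypersurfaces $\mathbb R\times\mathbb S^{n-1}$ with $H=1$ are strongly stable.
* Wang [W2] found strongly stable tubes $\mathbb H^j\times\mathbb S^{n-j}$ with $H>1$, such as $\mathbb H^3\times\mathbb S^3\subset\mathbb H^7$. A tube of radius $R$ has $nH=j\tanh R+(n-j)\coth R$, and is strongly stable exactly when $4(n-j)\coth^2R\le(j+1)^2$. So tubes give no counterexample for $n=3$ or $n=5$.
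* Gaia, Mazzeo and Miranda [GMM] constructed properly embedded strictly stable examples for every $n\ge3$ and every $H$ near $1$. These are invariant under a Schottky group and have infinitely many ends.

In the other direction, Hong [Ho] proved that $\mathbb H^4$ contains no complete noncompact finite-index example with $H>1$, finitely many ends and $\dim H^1_c(M)<\infty$. Wang [W2] excluded all complete noncompact finite-index examples for $n=3,4,5,6$ when $H^2\ge\frac{251}{250},\frac{207}{200},\frac{29}{25},\frac53$, respectively.

### New results

**Theorem 1.** *Let $n\ge4$ and $q\ge1$. There is $\varepsilon>0$ such that, for every $H\in(1-\varepsilon,1+\varepsilon)$, the space $\mathbb H^{n+1}$ contains a properly embedded, strictly stable hypersurface of constant mean curvature $H$ that is not totally umbilic and is diffeomorphic to $\mathbb S^n$ minus $q$ points.*

For $q=1$, horospherical rigidity therefore fails even among properly embedded copies of $\mathbb R^n$. Together with [dS] and [Ho], the theorem shows that **complete noncompact strongly stable hypersurfaces with $H>1$ and finite topology exist in $\mathbb H^{n+1}$ if and only if $n\ge4$.** To my knowledge, these are the first contractible counterexamples, the first with finitely many but at least two ends and $H>1$, and the first with finite topology and $H>1$ in $\mathbb H^6$.

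Theorem 1 follows from a general existence theorem. Put
$$\gamma=\frac{n-2}2 .$$
Distances and balls in $\mathbb S^n=\partial_\infty\mathbb H^{n+1}$ are chordal. A nonempty compact set $\Lambda\subset\mathbb S^n$ is *$(\delta,K)$-regular* if it is the support of a measure $\sigma$ with
$$K^{-1}r^\delta\le\sigma(B(z,r))\le Kr^\delta\qquad(z\in\Lambda,\ 0<r\le2).$$
A *stable $H$-filling* of $\Lambda$ is a smooth, properly embedded, strongly stable hypersurface of constant mean curvature $H$ that is diffeomorphic to $\mathbb S^n\setminus\Lambda$ and has asymptotic boundary exactly $\Lambda$. It is complete. In the cases below it is also connected, since $\dim\Lambda<n-1$.

**Theorem 2.** *Let $n\ge3$ and $K\ge1$. There are $b_0,C>0$, depending only on $n$ and $K$, with the following property. Let $0<b\le b_0$, and let $\Lambda$ be $(\delta,K)$-regular, where $\delta=(1+a)\gamma$ and $|a|\le b^2$. Suppose that*
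$$-(a_+)^4\le n(H-1)\le b^3,\qquad a_+=\max(a,0).$$
*Then $\Lambda$ has a stable $H$-filling with $|A-I|\le Cb$. The filling is strictly stable if $H>1$ or $\delta>\gamma$.*

In particular, every Ahlfors $\gamma$-regular set has stable $H$-fillings for all $H$ in some interval $[1,1+\varepsilon]$. No symmetry or smoothness of $\Lambda$ is needed.

**Theorem 3.** *Let $n\ge3$. Every nonempty compact $\Lambda\subset\mathbb S^n$ of upper box dimension less than $\gamma$ has stable $1$-fillings with $\sup|A-I|$ arbitrarily small.*

A two-point set gives the existence statement of [W1]. Finite sets give any number of ends, at arbitrary positions, already in $\mathbb H^4$.

**Proposition 4.** *Let $n\ge3$. Let $M\subset\mathbb H^{n+1}$ be connected and properly embedded, with $H\ge1$ and $A\ge\kappa I$ for some $\kappa\in(0,1]$. Then*
$$\dim_{\mathcal H}\partial_\infty M\le\frac n{1+\kappa}-1 .$$

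The bound tends to $\gamma$ as $\kappa\to1$. So no set of Hausdorff dimension greater than $\gamma$ has fillings with $H\ge1$ and $\sup|A-I|$ arbitrarily small.

Our intervals of $H$ are not explicit, and we do not determine the optimal threshold asked for in [GMM]. We also leave open whether a non-horospherical one-ended example with $H=1$ exists in $\mathbb H^4$.

### Method and credit

We use Epstein's correspondence between conformal metrics and hypersurfaces [E], in the form of Espinar–Gálvez–Mira [EGM]. The idea of starting from a scalar-flat metric whose spectral gap dominates the Jacobi potential is due to [GMM], building on Mazzeo–Pacard [MP] and Nayatani [N]. The exponent $\gamma$, and potentials of measures on $\Lambda$, are familiar from the singular Yamabe problem [SY, N]; see [Y] for recent work on that problem for closed sets.

The construction in [GMM] takes place on a compact quotient, which we do not have. We replace it by a right inverse for the linearized operator that is positive up to a sign and a bounded error (Lemma 6). A first-exit argument then controls the solution across infinitely many scales.

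## 2. From conformal factors to hypersurfaces

Throughout, $n\ge3$, $\Omega=\mathbb S^n\setminus\Lambda$, $d(x)=\operatorname{dist}(x,\Lambda)$ and $\tau=n(H-1)$. Derivatives and integrals on $\Omega$ refer to the round metric.

The conformal Laplacian $P=-\Delta+\gamma(\gamma+1)$ has Green function $G(x,y)=c_n|x-y|^{2-n}$. We write $Gh(x)=\int G(x,y)h(y)\,dy$. For positive $\Psi\in C^2(\Omega)$ and $\zeta\in C_c^\infty(\Omega)$, integration by parts gives
$$\int\zeta P\zeta=\int\Psi^2|\nabla(\zeta/\Psi)|^2+\int\frac{P\Psi}{\Psi}\zeta^2. \tag{1}$$

For a positive function $v$ on $\Omega$, set
$$u=v^{-\gamma},\qquad W=W[v]=\frac{\nabla^2v}{v}+\frac12\Big(1-\frac{|\nabla v|^2}{v^2}\Big)I,\qquad S=v^2W .$$
Then $Pu=\gamma u\operatorname{tr}W$. We shall solve $\operatorname{tr}[S(I-S/2)^{-1}]=\tau$, which is equivalent to
$$\frac{Pu}{\gamma u}=\frac{\tau}{v^2}-\frac12\operatorname{tr}\big[WS(I-S/2)^{-1}\big]. \tag{2}$$

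**Lemma 5.** *Let $\Lambda$ be nonempty and compact, with empty interior. Suppose that $v\in C^{2,1/2}_{\rm loc}(\Omega)$ solves (2) and*
$$0<v\le\epsilon d,\qquad|\nabla^jv|\le Ld^{-j}v\quad(j=1,2).$$
*If $\epsilon\le\epsilon_0(n,L)$, there is a smooth proper embedding $X:\Omega\to\mathbb H^{n+1}$ with mean curvature $H$, asymptotic boundary $\Lambda$, and $|A-I|\le C(n,L)\epsilon^2$. Moreover, for $\varphi\in C_c^\infty(\Omega)$ and $\zeta=u\varphi$,*
$$Q(\varphi)\ge\frac12\int\zeta P\zeta-C_n\int\frac{|\tau|+|S|^2}{v^2}\zeta^2,\qquad\int_M\varphi^2\le2\int\frac{\zeta^2}{v^2}. \tag{3}$$

*Proof.* The hypotheses give $|S|\le C\epsilon^2$. The derivative of $\operatorname{tr}[S(I-S/2)^{-1}]$ with respect to $\nabla^2v$ is $v(I-S/2)^{-2}>0$. So the equation is elliptic and $v$ is smooth.

*Curvature.* Use the hyperboloid model in $\mathbb R^{1,n+1}$ and define
$$\psi=\frac{(1,x)}v,\qquad\psi^*=\frac v2(1,-x)+\frac{|\nabla v|^2}{2v}(1,x)-(0,\nabla v).$$
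These are future null vectors with $\langle\psi,\psi^*\rangle=-1$. Their orthogonal complement is the image of $D\psi$, and $\psi$ induces the metric $v^{-2}g_{\mathbb S^n}$. Differentiating these relations shows that $D\psi^*$ takes values in the image of $D\psi$. Comparing components in $\{0\}\times T_x\mathbb S^n$ gives $D\psi^*=-D\psi\circ S$.

Put $X=\psi+\frac12\psi^*$ and $\nu=\psi-\frac12\psi^*$. Then $\langle X,X\rangle=-1$, and
$$DX=D\psi\circ(I-S/2),\qquad D\nu=D\psi\circ(I+S/2).$$
Thus $X$ is an immersion with unit normal $\nu$, and $A-I=S(I-S/2)^{-1}$. Its mean curvature is $H$.

*Behaviour at infinity.* We have $X_0\ge1/v\ge1/(\epsilon d)$, so $X$ is proper. Also
$$vX=\big(1+\tfrac14|\nabla v|^2\big)(1,x)+O(v).$$
Hence $X(x)$ tends to the ideal point $z$ as $x\to z\in\Lambda$. The asymptotic boundary is therefore $\partial\Omega=\Lambda$.

*Injectivity.* Suppose $X(x)=X(y)$ with $x\ne y$. Since $v(y)=-2\langle X(y),(1,y)\rangle$,
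$$v(y)=\frac{|x-y|^2}{v(x)}-\langle\psi^*(x),(1,y)\rangle. \tag{4}$$
Two future null vectors have nonpositive inner product. Hence
$$|x-y|^2\le v(x)v(y)\le\epsilon^2d(x)\big(d(x)+|x-y|\big),$$
so $|x-y|\le2\epsilon d(x)$. Expanding (4), with $v$ and $\nabla v$ evaluated at $x$, gives
$$v(y)-v-\nabla v\cdot y=\Big(\frac1v-\frac v4+\frac{|\nabla v|^2}{4v}\Big)|x-y|^2\ge\frac{|x-y|^2}{2v}.$$
By Taylor's theorem the left side is at most $Cv\,d(x)^{-2}|x-y|^2$. Thus $1\le C\epsilon^2$, which is false for small $\epsilon$.

*The form $Q$.* We have $|A|^2-n=2\tau+|A-I|^2$. For small $\epsilon$, the volume element of $M$ is at most $2u^2v^{-2}dx$, and $\int_M|\nabla\varphi|^2\ge\frac12\int u^2|\nabla\varphi|^2$. Apply (1) with $\Psi=u$, noting that $Pu/u\le\gamma\tau v^{-2}$ by (2). This gives (3). ∎

For functions and tensors on $\Omega$ we use the scale-invariant norm
$$\|f\|_*=\sup_{x\in\Omega}\Big(|f(x)|+d(x)^{1/2}[f]_{C^{1/2}(B(x,d(x)/4))}\Big).$$
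It satisfies $\|fg\|_*\le C\|f\|_*\|g\|_*$. If $h>0$ is locally Lipschitz and $|\nabla\log h|\le C/d$, then $\|h\|_*\le C'\sup h$.

The ball $\mathcal B_\theta=\{f:\|f\|_*\le\theta\}$ of scalar functions is convex, and compact for locally uniform convergence. By the Schauder–Tychonoff theorem, every self-map of $\mathcal B_\theta$ that is continuous for this topology has a fixed point.

## 3. Potential theory of regular sets

In this section $\Lambda$ is $(\delta,K)$-regular, with $\delta=(1+a)\gamma$ and $|a|\le\frac12$. In particular $n-2-\delta\ge\frac14$. Here and in Section 4, all constants, including those implicit in $\asymp$, depend only on $n$ and $K$.

### Basic estimates

For $z\in\Lambda$ and $\rho\le R\le2$, a $\rho$-separated subset of $\Lambda\cap B(z,2R)$ has at most $C(R/\rho)^\delta$ points. So $B(z,R)\cap\{d\le\rho\}$ has volume at most $CR^\delta\rho^{n-\delta}$. Summing over dyadic $\rho$ gives
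$$\int_{B(z,R)}d^{-t}\le CR^{n-t}\qquad\big(0\le t\le n-\delta-\tfrac18\big). \tag{5}$$
Summing over dyadic annuli about $x$ gives
$$\int|x-w|^{-t}\,d\sigma(w)\asymp d(x)^{\delta-t}\qquad\big(\delta+\tfrac18\le t\le n\big). \tag{6}$$

Let $\Psi=G(d^{-17/8})$. The ball $B(x,d(x)/2)$ contributes at most $Cd(x)^{-1/8}$ to $\Psi(x)$. By (5), a dyadic annulus about $x$ of radius $R\ge d(x)/2$ contributes at most $CR^{-1/8}$. Hence $\Psi\le Cd^{-1/8}$, and (1) yields the Hardy inequality
$$\int\zeta P\zeta\ge c\int\frac{\zeta^2}{d^2}\qquad(\zeta\in C_c^\infty(\Omega)). \tag{7}$$

Define
$$u_0(x)=\int G(x,w)\,d\sigma(w),\qquad v_0=u_0^{-1/\gamma},\qquad T_0=d^2W[v_0].$$
Then $Pu_0=0$ on $\Omega$, and
$$u_0\asymp d^{\delta+2-n},\qquad v_0\asymp d^{1-a},\qquad|\nabla^ju_0|\le C_jd^{-j}u_0,\qquad\|T_0\|_*\le C. \tag{8}$$
The operator to be inverted is
$$\mathcal L\phi=u_0^{-1}P(u_0\phi)=-\Delta\phi-2\nabla\log u_0\cdot\nabla\phi .$$

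### A kernel on nontangential cones

By (5) with $t=1$, there is $\eta\in(0,\frac14)$ such that every ball $B(z,\rho/2)$, with $z\in\Lambda$ and $\rho\le2$, contains a point $y_0$ with $d(y_0)\ge2\eta\rho$. The ball $E(z,\rho)=B(y_0,\eta\rho)$ then satisfies
$$E(z,\rho)\subset\{y:\eta\rho<d(y)\le|y-z|<\rho\}.$$

Put $\Theta=1+1/\eta$. For $w\in\Lambda$ and $y\in\Omega$, define
$$\chi(w,y)=\Big(\Theta-\frac{|y-w|}{d(y)}\Big)_+,\qquad k(w,y)=\frac{u_0(y)}{d(y)^2}\,\frac{\chi(w,y)}{\int\chi(w',y)\,d\sigma(w')}.$$
The integral in the denominator is comparable to $d(y)^\delta$, so $k(w,y)\asymp\chi(w,y)d(y)^{-n}$. The function $k(w,\cdot)$ vanishes outside the cone
$$\Gamma(w)=\{y\in\Omega:|y-w|\le\Theta d(y)\}.$$
For $z,w\in\Lambda$ it follows that
$$0\le k(z,y)\le C|y-z|^{-n},\qquad k(z,\cdot)\ge c\rho^{-n}\ \text{ on }E(z,\rho), \tag{9}$$
$$|k(w,y)-k(z,y)|\le C|w-z|\,|y-z|^{-n-1}\qquad\text{if }|y-z|\ge2|w-z|. \tag{10}$$

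For bounded $f$, set
$$I_z(r)=\int_{|y-z|>r}k(z,y)f(y)\,dy .$$
By (9),
$$|I_z(r)-I_z(R)|\le C\|f\|_\infty|\log(R/r)|. \tag{11}$$

**Lemma 6.** *For $\|f\|_*<\infty$, define*
$$\mathcal Rf(x)=\frac1{u_0(x)}\int_\Omega\Big(\int_\Lambda\big[G(x,y)-G(x,w)\big]k(w,y)\,d\sigma(w)\Big)f(y)\,dy .$$
*Then $\phi=\mathcal Rf$ solves $d^2\mathcal L\phi=f$, and*
$$\big|\phi(x)+I_z(|x-z|)\big|\le C\|f\|_\infty\qquad(z\in\Lambda,\ x\in\Gamma(z)), \tag{12}$$
$$\|d\,\nabla\phi\|_*+\|d^2\nabla^2\phi\|_*\le C\|f\|_* . \tag{13}$$
*The map $\mathcal R:\mathcal B_\theta\to C^2_{\rm loc}(\Omega)$ is continuous.*

*Proof.* To prove (12), assume $\|f\|_\infty\le1$. Fix $x\in\Gamma(z)$, and put
$$r=d(x),\qquad N=\{y\in\Omega:|x-y|<2\Theta d(y)\}.$$
Note that $\int k(w,y)\,d\sigma(w)=u_0(y)d(y)^{-2}\asymp d(y)^{\delta-n}$.

If $y\notin N$, then $|x-y|\ge r/2$. If also $k(w,y)\neq0$, then $|y-w|\le\Theta d(y)\le|x-y|/2$, so
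$$|G(x,y)-G(x,w)|\le Cd(y)|x-y|^{1-n}.$$
By (5) with $t=n-\delta-1$, the contribution of $\Omega\setminus N$ to $u_0(x)\phi(x)$ is at most
$$C\int_{|x-y|\ge r/2}|x-y|^{1-n}d(y)^{1+\delta-n}\,dy\le Cr^{\delta+2-n}\le Cu_0(x)$$
in absolute value.

If $y\in N$, then $d(y)\ge c(r+|x-y|)$. So the term $G(x,y)$ contributes over $N$ at most
$$C\int|x-y|^{2-n}(r+|x-y|)^{\delta-n}\,dy\le Cu_0(x).$$

Therefore
$$\phi(x)=-\int_\Lambda J(w)\,d\omega(w)+O(1),\qquad J(w)=\int_Nk(w,y)f(y)\,dy,$$
where $d\omega(w)=G(x,w)\,d\sigma(w)/u_0(x)$ is a probability measure.

Fix $w\in\Lambda$ and put $R=4\Theta|x-w|$. Then $R\ge2|w-z|$ and $r\le|x-z|\le R$. We make three comparisons.

* If $y\in\Gamma(w)$ and $|y-w|>R$, then $y\in N$. Every $y\in N$ has $|y-w|\ge cr$. Hence (9) gives $|J(w)-I_w(R)|\le C(1+\log(R/r))$.
* The sets $\{|y-w|>R\}$ and $\{|y-z|>R\}$ differ only where $R/2\le|y-w|\le3R/2$. Hence (9) and (10) give $|I_w(R)-I_z(R)|\le C$.
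* By (11), $|I_z(R)-I_z(|x-z|)|\le C\log(R/r)$.

Together these give
$$|J(w)-I_z(|x-z|)|\le C(|x-w|/r)^{1/8}.$$
By (6) with $t=n-2-\frac18$, the right side has bounded $\omega$-integral. This proves (12).

The same estimates show that the $y$-integral defining $\phi$ converges absolutely, locally uniformly in $x$. Since $P_xG(x,w)=0$ on $\Omega$ for $w\in\Lambda$, Fubini's theorem gives $P(u_0\phi)=u_0f/d^2$ in distributions on $\Omega$. Thus $\phi\in C^{2,1/2}_{\rm loc}$ and $d^2\mathcal L\phi=f$.

If $z$ is a point of $\Lambda$ nearest to $x$, then $B(x,d(x)/2)\subset\Gamma(z)$. By (11) and (12), the oscillation of $\phi$ on this ball is at most $C\|f\|_\infty$. Since $\mathcal L$ annihilates constants, interior Schauder estimates give (13).

Finally, let $f_j\to f$ in $\mathcal B_\theta$. Then $\mathcal Rf_j\to\mathcal Rf$ pointwise by dominated convergence, and hence in $C^2_{\rm loc}$ by (13). ∎

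The next lemma supplies the restoring force in the nonlinear problem.

**Lemma 7.** *For $z\in\Lambda$ and $0<r<R\le2$,*
$$\int_{r<|y-z|<R}k(z,y)|T_0(y)|^2\,dy\ge c\log(R/r)-C .$$
*The same inequality holds, with other constants, when $|T_0|^2$ is replaced by $1$.*

*Proof.* The second claim follows from the first because $|T_0|\le C$. For the first, it suffices by (9) to find $c,\rho_0>0$ such that
$$\rho^{-n}\int_{E(z,\rho)}|T_0|^2\ge c\qquad(\rho\le\rho_0),$$
and then to sum over disjoint annuli.

Suppose this fails along a sequence $(\Lambda_j,\sigma_j,a_j,z_j,\rho_j)$ with $\rho_j\to0$. Dilate normal coordinates at $z_j$ by $1/\rho_j$. After passing to a subsequence, $a_j\to a$, and the rescaled sets converge to a closed set $\Lambda_\infty\subset\mathbb R^n$ containing $0$. By (8), we may also assume that the functions $\rho_j^{a_j-1}v_{0,j}$ converge smoothly on compact subsets of $\mathbb R^n\setminus\Lambda_\infty$ to a function
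$$V\asymp\operatorname{dist}(\cdot,\Lambda_\infty)^{1-a}.$$

The function $V^{-\gamma}$ is harmonic, so $V$ is real analytic. On the limit of the balls $E(z_j,\rho_j)$ we have
$$2V\,D^2V=|DV|^2I .$$
This identity therefore holds on a whole component $O$ of $\mathbb R^n\setminus\Lambda_\infty$. A Hessian that is everywhere a multiple of $I$ is constant. So on $O$, either $V$ is a positive constant or $V=c'|x-p|^2$ for some $c'>0$ and $p\in\mathbb R^n$.

Since $V\to0$ on the nonempty set $\partial O$, the second case holds and $\partial O=\{p\}$. Hence $O=\mathbb R^n\setminus\{p\}$, and $|x-p|^2\asymp|x-p|^{1-a}$. This is impossible because $|a|\le\frac12$. ∎

## 4. Proof of Theorem 2

We look for a solution of (2) of the form
$$v=b^{3/4}v_0e^{-\phi},\qquad\phi=\mathcal Rf .$$
Put $s=(v/d)^2$ and $T=d^2W[v]$, so that $S=sT$. Since $Pu/(\gamma u)=\mathcal L\phi-\gamma|\nabla\phi|^2$, equation (2) becomes
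$$f=\gamma d^2|\nabla\phi|^2+\frac\tau s-\frac s2\operatorname{tr}\big[T^2(I-sT/2)^{-1}\big]. \tag{14}$$
The difficulty is that (13) does not bound $\phi$ itself, and so does not bound $s$. We first truncate $s$ and then show that the truncation is inactive.

### Step 1: the truncated equation

Define
$$s_-=\begin{cases}\tau/b,&\tau>0,\\ (a_+)^2,&\tau\le0,\end{cases}\qquad\hat s=\min\{b,\max\{s,s_-\}\}.$$
Then $s_-\le b^2$ and $|\tau|/\hat s\le b$. If $s_-=0$, then $\tau=0$. Let $F(f)$ be the right side of (14) with $s$ replaced by $\hat s$.

Let $f\in\mathcal B_\theta$ with $\theta\le1$. By (8) and (13),
$$\|T-T_0\|_*\le C\theta,\qquad|\nabla\log\hat s|\le C/d .$$
Hence $\|\hat s\|_*+\|\tau/\hat s\|_*\le Cb$. For small $b$ we have $|\hat sT|\le1$, and
$$\|F(f)\|_*\le C_1(\theta^2+b),$$
with $C_1$ independent of $\theta$ and $b$.

Take $\theta=2C_1b$. For small $b$, $F$ maps $\mathcal B_\theta$ into itself. It is continuous by Lemma 6. Fix a solution $f=F(f)$.

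### Step 2: the bound $s\le b$

For $z\in\Lambda$ and $0<r\le2$, define the continuous function
$$\ell_z(r)=\tfrac32\log b+2a\log(2/r)+2I_z(r).$$
By (8) and (12), there is a constant $C_2$ with
$$\big|\log s(y)-\ell_z(|y-z|)\big|\le C_2\qquad(y\in\Gamma(z)). \tag{15}$$
Also $\ell_z(2)=\frac32\log b$, and for $r<R$,
$$\ell_z(r)-\ell_z(R)=2a\log(R/r)+2\int_{r<|y-z|<R}k(z,y)f(y)\,dy. \tag{16}$$

We claim that $\ell_z<\log b-C_2$ everywhere. For small $b$ we have $\ell_z(2)<\log b-C_2-1$. If the claim fails, there are therefore $r<R$ with
$$\ell_z(r)-\ell_z(R)=1,\qquad\ell_z\ge\log b-C_2-1\ \text{ on }[r,R].$$

By (15), $\hat s\ge cb$ at every $y\in\Gamma(z)$ with $r<|y-z|<R$. At those points $\tau/\hat s\le Cb^2$. We also have $d^2|\nabla\phi|^2\le Cb^2$, and
$$\operatorname{tr}\big[T^2(I-\hat sT/2)^{-1}\big]\ge\tfrac12|T|^2\ge\tfrac14|T_0|^2-Cb^2 .$$
Thus $f=F(f)\le Cb^2-cb|T_0|^2$ at those points. Now (16), (9), Lemma 7 and $|a|\le b^2$ give
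$$1\le(Cb^2-cb)\log(R/r)+Cb .$$
This is false for small $b$, which proves the claim.

Every $y\in\Omega$ lies in the cone of a nearest point of $\Lambda$. So (15) gives $s\le b$ on $\Omega$.

### Step 3: the bound $s\ge s_-$

We may assume $s_->0$. We claim that $\ell_z>\log s_-+C_2$ everywhere. Since $s_-\le b^2$, we have $\ell_z(2)>\log s_-+C_2+1$ for small $b$. If the claim fails, there are $r<R$ with
$$\ell_z(r)-\ell_z(R)=-1,\qquad\ell_z\le\log s_-+C_2+1\ \text{ on }[r,R].$$
By (15), $s_-\le\hat s\le Cs_-$ on the corresponding part of $\Gamma(z)$.

If $\tau>0$, then on that part $f\ge\tau/\hat s-C\hat s\ge cb-Cb^2\ge c'b$. By (16) and Lemma 7,
$$-1\ge(cb-2b^2)\log(R/r)-Cb .$$

If $\tau\le0$, then $a>0$, $s_-=a^2$ and $\tau\ge-a^4$. So $f\ge-Ca^2$ on that part. By (16) and (9),
$$-1\ge(2a-Ca^2)\log(R/r).$$

Both inequalities are false for small $b$. This proves the claim, and (15) gives $s\ge s_-$.

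### Step 4: conclusion

We now have $\hat s=s$, so $v$ solves (2). By (8), (13) and $s\le b$, Lemma 5 applies with $\epsilon=\sqrt b$ and $L=L(n,K)$. It gives a proper embedding with mean curvature $H$, asymptotic boundary $\Lambda$ and $|A-I|\le Cb$. Furthermore,
$$\frac{|\tau|+|S|^2}{v^2}=\frac1{d^2}\Big(\frac{|\tau|}s+s|T|^2\Big)\le\frac{Cb}{d^2}.$$
For small $b$, (3) and (7) yield
$$Q(\varphi)\ge c\int\frac{\zeta^2}{d^2}=c\int s\,\frac{\zeta^2}{v^2}\ge\frac c2\,s_-\int_M\varphi^2 .$$
This proves strong stability. It also proves strict stability when $s_->0$, that is, when $H>1$ or $\delta>\gamma$. ∎

## 5. Proof of Theorem 3

In this section constants may depend on $\Lambda$. Choose $\beta$ strictly between the upper box dimension of $\Lambda$ and $\gamma$. Let $Z_i$ be a maximal $2^{-i}$-separated subset of $\Lambda$, and let $\sigma$ be the sum, over $i\ge0$, of point masses $2^{-i\beta}$ at the points of $Z_i$. This measure is finite, and $\sigma(B(z,r))\ge cr^\beta$ for $z\in\Lambda$ and $r\le2$.

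Put
$$\alpha=2(1-\beta/\gamma)\in(0,2),\qquad U_j(x)=\int|x-w|^{2-n-j}\,d\sigma(w).$$
Then $PU_0=0$ on $\Omega$, $|\nabla^jU_0|\le C_jU_j$ and $|\nabla\log U_j|\le C_j/d$. Moreover,
$$d\,U_{j+1}\le U_j\le2U_{j+1},\qquad U_1^2\le U_0U_2,\qquad U_0^{-2/\gamma}\le Cd^{2+\alpha}. \tag{17}$$
The middle inequality is Cauchy–Schwarz. The last follows from $U_0\ge cd^{\beta+2-n}$.

**Lemma 8.** *If $h=fd^\alpha U_2$, then $\|U_j^{-1}\nabla^jGh\|_*\le C\|f\|_*$ for $j=0,1,2$.*

*Proof.* Assume $\|f\|_*\le1$. Fix $x$ and put $r=d(x)$. Using a smooth cutoff, write $h=h_1+h_2$, where $h_1$ is supported in $B(x,3r/4)$ and $h_2$ vanishes on $B(x,r/2)$.

The Schauder estimates for potentials bound $\nabla^jGh_1$, and its scaled Hölder seminorm on $B(x,r/4)$, by $Cr^{2-j}U_2(x)\le CU_j(x)$.

On $B(x,r/4)$ we also have
$$|\nabla^jGh_2|+r|\nabla^{j+1}Gh_2|\le C\int_\Lambda\int_{|y-x|\ge r/2}|x-y|^{2-n-j}\,d(y)^\alpha\,|y-w|^{-n}\,dy\,d\sigma(w).$$
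Split the inner integral into two parts.

* Where $|y-x|\le|x-w|/2$, use $d(y)\le3|x-y|$ and $|y-w|\ge|x-w|/2$. This part is at most $C|x-w|^{2-n-j+\alpha}$.
* Elsewhere, use $d(y)\le|y-w|$. This part is at most $C|x-w|^{2-n-j}\int|y-w|^{\alpha-n}dy$.

Both parts are at most $C|x-w|^{2-n-j}$. Integrating in $w$ finishes the proof. ∎

For $f\in\mathcal B_\theta$ and a parameter $\lambda>0$, put
$$U=U_0+G(fd^\alpha U_2),\qquad v=\lambda^{1/2}U^{-1/\gamma}.$$
By Lemma 8 we can fix $\theta$, independently of $\lambda$, so that $\frac12U_0\le U\le2U_0$.

The tensor $W[v]$ is a linear combination of $\nabla^2U/U$, terms quadratic in $\nabla U/U$, and $I$. So Lemma 8 and (17) give
$$\Big\|\frac{U_0}{U_2}W\Big\|_*\le C,\qquad\|d^{-\alpha}S\|_*\le C\lambda. \tag{18}$$

With $\tau=0$, equation (2) reads
$$f=-\frac{\gamma U}{2d^\alpha U_2}\operatorname{tr}\big[WS(I-S/2)^{-1}\big].$$
By (18), the right side has $\|\cdot\|_*$-norm at most $C\lambda$. It depends continuously on $f\in\mathcal B_\theta$, by dominated convergence and Lemma 8. So there is a solution for every small $\lambda$.

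Lemma 5 applies with $\epsilon=C\lambda^{1/2}$ and $L$ independent of $\lambda$. It gives the required embedding, with $|A-I|\le C\lambda$.

For stability, let $\Psi=G(d^\alpha U_2)$. Lemma 8 gives $0<\Psi\le CU_0$. By (1) and (18),
$$\int\zeta P\zeta\ge c\int\frac{d^\alpha U_2}{U_0}\zeta^2,\qquad\frac{|S|^2}{v^2}=|S||W|\le C\lambda\,\frac{d^\alpha U_2}{U_0}.$$
Hence (3) gives $Q\ge0$ for small $\lambda$. ∎

## 6. Proof of Theorem 1

Since $n\ge4$, we can write $\gamma=j+\beta_0$ with an integer $j\ge0$ and $\beta_0\in\{1,\frac32\}$.

For $1\le\beta<2$, put $\rho=4^{-1/\beta}$. Let $\mathcal K_\beta\subset\mathbb C$ be the Koch arc of dimension $\beta$. It is the attractor of the four orientation-preserving similarities of ratio $\rho$ that map $[0,1]$ onto the successive edges of the polygon
$$0,\quad\rho,\quad\tfrac12+i\sqrt{\rho-\tfrac14},\quad1-\rho,\quad1 .$$

The open set condition holds. For $\beta$ near $\frac32$, use the open triangle spanned by $0$, $1$ and the middle vertex. For $\beta$ near $1$, use the open square with diagonal $[0,1]$.

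By Hutchinson's theorem [Hu, §5.3], the self-similar measure on $\mathcal K_\beta$ is Ahlfors $\beta$-regular. The constant depends only on a lower bound for $\rho$ and on the inradius and diameter of the open set. Indeed, these bound the number of pieces of a given generation that can meet a ball of comparable size. So the constant is uniform for $\beta\ge\beta_0$ close to $\beta_0$.

Take $q$ widely separated translates of
$$Y_\beta=\mathcal K_\beta\times[0,1]^j\times\{0\}\subset\mathbb R^2\times\mathbb R^j\times\mathbb R^{n-2-j},$$
with translations independent of $\beta$. Let $\Lambda_\beta\subset\mathbb S^n$ be the image of their union under inverse stereographic projection. It is $(\beta+j,K)$-regular, with $K$ independent of $\beta$.

Set $b=b_0(n,K)$, and choose $\beta>\beta_0$ so that $a=(\beta-\beta_0)/\gamma\le b^2$. Theorem 2 gives a strictly stable $H$-filling of $\Lambda_\beta$ whenever $-a^4\le n(H-1)\le b^3$. It is not totally umbilic, because its asymptotic boundary is nonempty and is neither a point nor an $(n-1)$-sphere.

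It remains to identify $\mathbb S^n\setminus\Lambda_\beta$. The complement of a planar arc in the Riemann sphere is simply connected. Level curves of its Riemann map therefore exhibit $\mathcal K_\beta$ as a strictly nested intersection of smooth closed discs. Taking products with boxes and rounding corners gives
$$Y_\beta=\bigcap_iD_i,\qquad D_{i+1}\subset\operatorname{int}D_i,$$
where the $D_i$ are smoothly embedded closed $n$-discs.

By the disc theorem of Palais [P], each $D_i\setminus\operatorname{int}D_{i+1}$ is diffeomorphic to $\mathbb S^{n-1}\times[0,1]$. Thus $D_1\setminus Y_\beta$ is a collar $\partial D_1\times[0,\infty)$. So $\mathbb S^n\setminus\Lambda_\beta$ is diffeomorphic to the complement of $q$ disjoint smooth closed discs, and hence to $\mathbb S^n$ minus $q$ points. ∎

## 7. Proof of Proposition 4

The hypersurface $M$ bounds a closed connected region $D$ with outward normal $\nu$. Since $A>0$, this region is locally convex, and hence convex.

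For $\xi\in\partial_\infty M$, let $h=h_\xi=-\langle X,(1,\xi)\rangle$. Then $\log h$ is a Busemann function and $\bar\nabla^2h=h\,g$. Put $t=\partial_\nu\log h$. On $M$ we have
$$|\nabla\log h|^2=1-t^2,\qquad\nabla t=(A-tI)\nabla\log h,\qquad\Delta h=nh(1-Ht).$$
The geodesic ray from a point of $M$ to $\xi$ lies in $D$, so $t\ge0$.

In fact $t\ge\kappa$. Suppose instead that $t=t_0<\kappa$ at some point, and follow the unit field $-\nabla h/|\nabla h|$ from that point. As long as $0\le t\le t_0$, the field is defined and
$$t'\le-(\kappa-t_0)\sqrt{1-t_0^2}.$$
Since $M$ is complete, $t$ eventually becomes negative, a contradiction.

Let $p=\frac n{1+\kappa}-1>0$. Using $H\ge1$ and $\kappa\le t\le1$, we obtain
$$\Delta h^{-p}=ph^{-p}\big[(p+1)(1-t^2)-n(1-Ht)\big]\ge ph^{-p}(1-t)\big[(p+1)(1+t)-n\big]\ge0 .$$

Suppose that $\dim_{\mathcal H}\partial_\infty M>p$. Frostman's lemma gives $p'>p$ and a probability measure $\sigma$ on $\partial_\infty M$ with $\sigma(B(x,r))\le Cr^{p'}$ for all balls. The function $\Phi=\int h_\xi^{-p}\,d\sigma(\xi)$ is positive and subharmonic on $M$.

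Choose $\vartheta\in(\frac12,1)$ with $2\vartheta p<p'$. At a point $X=(\cosh R,\,x\sinh R)$ with $R\ge1$,
$$h_\xi=e^{-R}+\tfrac12|x-\xi|^2\sinh R\ge c\,e^{(2\vartheta-1)R}|x-\xi|^{2\vartheta}.$$
Hence $\Phi\le Ce^{-(2\vartheta-1)pR}$. So $\Phi$ tends to $0$ at infinity on the connected, noncompact, properly embedded hypersurface $M$. This contradicts the maximum principle. ∎

The bound is attained by the tubes $\mathbb H^j\times\mathbb S^{n-j}$ with $H=1$ and $n/2<j<n$. They have $\kappa=(n-j)/j$ and asymptotic boundary $\mathbb S^{j-1}$.
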